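\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\base}{\mathit{base}}
\newcommand{\mc}{\mathit{mc}}
\newcommand{\hY}{\hat Y}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}

\title{Element-free structures and natural kernels}
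\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchi and Paquet proved that natural transformations $G\to GG$, where $G$ is the Giry functor on standard Borel spaces, are the same thing as random element-free distributions.

We extend this theorem from distributions to arbitrary structures. For every strong functor $F$ we construct a strong functor $\nabla F$ of element-free $F$-structures, and we prove that $\Nat(EG,GF)\cong\Nat(E,G\nabla F)$ for every functor $E$. In particular, every natural kernel from $G$ to $F$ works by drawing independent samples from its argument and inserting them in a random element-free structure, whose law is unique.

We deduce a classification of the natural transformations $G^m\to G^n$ for all $m,n\geq1$, a version for unnormalized measures, and a form of Kingman's theorem for every strong functor.
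\end{abstract}

\section{Introduction}

Suppose that we must produce a random object over a space $X$, and that all we are told about $X$ is a distribution $\mu$ on it. We could draw two points $x,x'$ from $\mu$ and return the list $(x,x',x)$. We could also return the distribution $\frac12\delta_x+\frac13\delta_{x'}+\frac16\mu$. Both recipes fill the holes of a fixed shape with independent samples, and the second shape also mentions $\mu$ as a whole. We call such a shape, up to renaming of its holes, an \emph{element-free structure} (\S\ref{sec:structures}).

These recipes are natural: they commute with pushforward along every measurable map. The subject of this paper is the converse. We show that every natural recipe chooses an element-free structure at random and then fills its holes.

\subsection{From distributions to arbitrary structures}

Let $G$ be the Giry functor on standard Borel spaces. A \emph{natural kernel} from a functor $E$ to a functor $F$ is an element of $\Nat(E,GF)$. Let $\Delta$ be the space of element-free distributions, that is, countable multisets in $(0,1]$ with sum at most $1$. Blanchi and Paquet \cite[\S8]{BP} proved that
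\begin{equation}\label{eq:BP}
\Nat(G,GG)\cong G\Delta .
\end{equation}
We replace the output type $G$ by any functor $F$ that is \emph{strong}, meaning that $F(f)$ depends measurably on parameters in $f$. We also replace the input type $G$ by any composite $EG$.

\begin{maintheorem}
For every strong functor $F$ on standard Borel spaces, the element-free $F$-structures form a strong functor $\nabla F$, and filling holes with samples gives a bijection
\[
\Nat(E,G\nabla F)\;\cong\;\Nat(EG,GF)
\]
for every functor $E$. In particular $\Nat(G^m,GF)\cong G\big((\nabla^mF)(1)\big)$ for every $m\geq1$.
\end{maintheorem}

Here $1$ is the one-point space. The bijection \eqref{eq:BP} is the case $m=1$, $F=G$.

\subsection{Motivation from Bayesian nonparametrics}

Many priors with a base measure are not covered by \eqref{eq:BP}. The hierarchical Dirichlet process \cite{HDP} and the nested Dirichlet process \cite{NDP} return a random distribution \emph{on distributions}, and so define maps $G\to GGG$. Poisson and gamma processes take and return unnormalized measures; Blanchi and Paquet ask for a theory of this case \cite[\S9]{BP}. The components of a hierarchical model also consume distributions on distributions. The main theorem lists all natural models of each of these types (\S\ref{sec:applications}).

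\subsection{Atoms and noise}

A point of an abstract space $FX$ comes with no weights and no visible elements, so the argument for \eqref{eq:BP} does not apply. We first use functoriality to define its atoms. The main difficulty is then to exclude randomness that is spread over $X$ without being attached to atoms. Gaussian white noise with covariance $\mu(A\cap B)$ is the example to keep in mind: it is natural in $\mu$, but it lives in a space of set functions which is not standard Borel.

We exclude such behaviour with a theorem on pointwise actions of the group of Borel sets (Theorem~\ref{thm:flips}). It is related to a theorem of Glasner, Tsirelson and Weiss \cite{GTW}. Their theorem does not apply here, because sets of measure zero may act nontrivially.

\subsection{Summary of contributions and outline}

In \S\ref{sec:atoms} we define null sets and atoms for a strong functor. In \S\ref{sec:invariant} we reduce naturality to countably many equations. In \S\ref{sec:structures} we construct $\nabla F$, with the operations of forgetting and drawing elements. Theorem~\ref{thm:flips} is proved in \S\ref{sec:flips}, the main theorem in \S\ref{sec:main}, and its consequences in \S\ref{sec:applications}. The construction extends the dictionary of \cite{BP} as follows.
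\[
\begin{array}{|c|c|}
\hline
FX & \nabla F(1)\\
\hline
\text{lists of length }K & \text{partitions of }\{1,\dots,K\}\\
\text{multisets of size }K & \text{partitions of the integer }K\\
\text{distributions} & \text{element-free distributions}\\
\text{finite measures} & \text{a diffuse weight and a summable multiset}\\
\text{distributions on distributions} & \text{laws of shared and private weights, up to relabelling}\\
\hline
\end{array}
\]

\section{Strong functors and atoms}\label{sec:atoms}

All spaces are standard Borel, and all maps and subsets are Borel. Functors are defined on non-empty spaces and may take the empty space as a value. This convention does not affect \eqref{eq:BP}, since $G\emptyset=\emptyset$. For $f:X\to Z$ and $\xi\in FX$ we abbreviate $F(f)(\xi)$ to $f\xi$.

We write $C=(\Z/2)^\N$ for the Cantor group, $\lambda$ for its Haar measure, and $C_0$ for the subgroup of finitely supported sequences. We use $+$ for the symmetric difference of sets. The following standard facts are in \cite{Kechris}.
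\begin{itemize}
\item A map with Borel graph is Borel, and an injective Borel map has a Borel inverse on its image.
\item A set which is analytic and co-analytic is Borel (Souslin).
\item A Borel set with countable sections can be enumerated by Borel functions (Lusin--Novikov).
\end{itemize}

\begin{definition}
A functor $F$ is \emph{strong} if, for every $f:T\times X\to Z$, the map $T\times FX\to FZ$ given by $(t,\xi)\mapsto f(t,-)\xi$ is Borel.
\end{definition}

Constant functors, the identity, $G$, finite measures $M$, finite signed measures, and multisets $\M[K]$ of size $K$ are all strong. Strong functors are closed under composition, countable products and coproducts, and Borel subfunctors. From now on $F$ is strong unless we say otherwise.

\begin{lemma}\label{lem:closure}
For a Borel action of $C$ on a space, a point fixed by $C_0$ is fixed by $C$.
\end{lemma}
\begin{proof}
If $\xi$ is such a point, then $c\mapsto c\xi$ is $C_0$-invariant, and so constant on a conull set by Kolmogorov's zero--one law. Given $a\in C$, choose $c$ such that $c$ and $c+a$ both lie in this set. Then $(c+a)\xi=c\xi$, so $a\xi=\xi$.
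\end{proof}

In particular, if countably many involutions of $X$ with disjoint supports each fix $\xi\in FX$, then so does their infinite product.

\subsection{Null sets}

\begin{definition}
Let $\xi\in FX$. A set $A\subseteq X$ is \emph{$\xi$-null} if $f\xi=g\xi$ whenever $f,g:X\to Z$ agree outside $A$. A point $x$ is an \emph{atom} of $\xi$ if $\{x\}$ is not $\xi$-null. The set of atoms is $S(\xi)$.
\end{definition}

For $F=G$ these words have their usual meaning.

\begin{lemma}\label{lem:null}
Let $\xi\in FX$.
\begin{enumerate}
\item $A+B$ is $\xi$-null if and only if $(\id,1_A)\xi=(\id,1_B)\xi$ in $F(X\times 2)$.
\item The $\xi$-null sets form a $\sigma$-ideal.
\item If $f^{-1}B$ is $\xi$-null, then $B$ is $f\xi$-null. The converse holds if $f$ is injective outside a $\xi$-null set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Applying $(x,i)\mapsto(x,i+1_B(x))$, we may take $B=\emptyset$. One direction is immediate. For the other, let $f,g$ agree outside $A$, and apply the map $h(x,0)=f(x)$, $h(x,1)=g(x)$ to the given equation.

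(2) Subsets of null sets are null. Given disjoint null sets $A_k$, let $c\in C$ act on $X\times2$ by adding $c_k$ to the second coordinate over $A_k$. Apply (1) and Lemma~\ref{lem:closure} to $(\id,0)\xi$.

(3) The first claim is immediate. For the second, choose $g$ with $gf=\id$ outside a $\xi$-null set. Applying $g\times\id$ to $(\id,1_B)f\xi=(\id,0)f\xi$ gives $(\id,1_{f^{-1}B})\xi=(\id,0)\xi$.
\end{proof}

Property (2) is in fact equivalent to strength.

\begin{proposition}\label{prop:mild}
An arbitrary functor $F$ is strong if and only if, for every $\xi$, the $\xi$-null sets are closed under countable unions.
\end{proposition}
\begin{proof}
Assume the closure property, and note that Lemma~\ref{lem:null}(1) did not use strength. Every non-empty space is a retract of $C$. So it suffices to show that $(t,\xi)\mapsto\iota_t\xi$ is Borel, where $\iota_t:X\to C\times X$ sends $x$ to $(t,x)$. Now $\eta=\iota_t\xi$ holds exactly when $\pr_X\eta=\xi$ and $(C\setminus\{t\})\times X$ is $\eta$-null. The last condition says that $D\times X$ is $\eta$-null for each cylinder $D$ not containing $t$, which is Borel in $(t,\eta)$. Thus the map has a Borel graph.
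\end{proof}

The proof of Lemma~\ref{lem:null}(2) used only the $\lambda$-measurability of certain maps $C\to F(X\times2)$. A functor that is not strong would therefore produce a non-measurable map on $C$.

\subsection{Atoms}

\begin{lemma}\label{lem:atoms}
Let $\xi\in FX$.
\begin{enumerate}
\item The set $S(\xi)$ is countable. Its size is a Borel function of $\xi$, and there are Borel maps $s_k:FX\to X$ such that $(s_k(\xi))_{k<|S(\xi)|}$ lists $S(\xi)$ without repetition.
\item Suppose that a subset $N\subseteq X$ is identified with $N_0\times\N$, and that every transposition of $\N$, acting as the identity outside $N$, fixes $\xi$. Then $N$ is $\xi$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Hewitt--Savage law: a function of an iid sequence which is invariant under finite permutations is almost surely constant. If the common law is non-atomic, the function therefore takes the same value at two injective sequences $\bz,\bz'$ with disjoint ranges.

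(1) The relation $x\in S(\xi)$ is Borel by strength and Lemma~\ref{lem:null}(1). If $S(\xi)$ were uncountable, it would carry a non-atomic distribution. Consider $\bz\mapsto(\id,1_{\{z_0,z_1,\dots\}})\xi$. For $\bz,\bz'$ as above, the union of the two ranges is $\xi$-null, although it consists of atoms. So $S(\xi)$ is countable, and Lusin--Novikov applies.

(2) For $\bz\in C^\N$, let $f_\bz:X\to(X\setminus N)\sqcup(N_0\times C)$ send $(x,n)\in N$ to $(x,z_n)$ and fix the other points. The function $\bz\mapsto f_\bz\xi$ is symmetric, so $f_\bz\xi=f_{\bz'}\xi$ for some $\bz,\bz'$ as above. There is a map $h$ into $X\times2$ with $hf_\bz=(\id,1_N)$ and $hf_{\bz'}=(\id,0)$. Conclude by Lemma~\ref{lem:null}(1).
\end{proof}

\section{Invariant elements}\label{sec:invariant}

A natural transformation out of $G$ is determined by its value at a uniform distribution \cite[\S8]{BP}. In this section we determine which values occur. We allow a non-empty space $Y$ of parameters, because this is what lets us iterate the main theorem.

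Put $\hY=Y\times C$. A subset of $\hY$ is \emph{negligible} if every section over $Y$ is $\lambda$-null, and in this section ``a.e.'' means outside a negligible set. The \emph{law} of $f:\hY\to X$ is the kernel $y\mapsto f(y,-)_*\lambda$. Every kernel $Y\to GX$ is the law of some $f$, by the randomization lemma \cite{FMP}.

\begin{definition}
An element $\xi\in F\hY$ is \emph{invariant} if $f\xi=g\xi$ whenever $f$ and $g$ have the same law. For a kernel $\kappa:Y\to GX$ we then write $\xi[\kappa]=f\xi$, where $f$ has law $\kappa$. The set of invariant elements is $RF(Y)$.
\end{definition}

A map $h:Y\to Y'$ sends $RF(Y)$ into $RF(Y')$, by acting as $h\times\id$.

\subsection{A countable test for invariance}

Give $Y$ a compact, metrizable, zero-dimensional topology generating its $\sigma$-algebra. The group $C$ acts on $\hY$ by translating the second coordinate. For $d\in C_0\setminus\{0\}$ and a $d$-invariant set $A\subseteq\hY$, the \emph{swap} $\tau_{d,A}$ translates by $d$ on $A$ and is the identity elsewhere. Let $\Gamma$ be the countable group generated by the swaps with $A$ clopen. Let $\pi:\hY\to\hY$ be the map $(y,c)\mapsto(y,(c_{2k})_k)$.

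\begin{proposition}\label{prop:test}
If $\xi\in F\hY$ is fixed by $\Gamma$, then $\pi\xi$ is invariant. Consequently $RF(Y)$ is the Borel set of elements fixed by $\Gamma$ and $\pi$, and $RF$ is a strong functor.
\end{proposition}
\begin{proof}
The second sentence follows from the first, since $\pi$ and the elements of $\Gamma$ have the same law as the identity. We prove the first in five steps.

\emph{Step 1: finitary involutions fix $\xi$.} Call an involution of $\hY$ \emph{finitary} if it preserves each $C_0$-orbit. For fixed $d$, the sets $A$ with $\tau_{d,A}\xi=\xi$ are closed under complements and, by Lemma~\ref{lem:closure}, under countable disjoint unions. By the $\pi$-$\lambda$ theorem, all swaps fix $\xi$. A finitary involution is a countable product of swaps with disjoint supports, so it fixes $\xi$ too.

\emph{Step 2: negligible sets are $\xi$-null.} Let $N$ be negligible. We may assume that it is $C_0$-invariant. Every $C_0$-invariant distribution on $\hY$ has the form $\rho\otimes\lambda$, so none is carried by $N$. We use Nadkarni's theorem in the following form (\cite{Nadkarni}, \cite[Thm.~4.3.1]{BK}, \cite[Prop.~2.5]{DJK}): if a countable Borel equivalence relation on $N$ has no invariant probability measure, then $N$ can be identified with some $N_0\times\N$ so that each $\{x\}\times\N$ lies in one class. Transpositions of $\N$ are then finitary involutions, and Lemma~\ref{lem:atoms}(2) applies.

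\emph{Step 3: if $p,q$ are countably valued and have the same law, then $q=pW$ a.e.\ for a product $W$ of two finitary involutions.} First let $A,B$ be disjoint sets whose sections have equal measures. Run through $d\in C_0$, each time matching $x$ with $x+d$ whenever $x\in A$ and $x+d\in B$ are both still unmatched. The sets $A',B'$ that remain have sections of equal measure, and $A'+C_0$ misses $B'$. By the zero--one law they are negligible. So a finitary involution supported in $A\cup B$ exchanges $A$ and $B$ a.e.

Next, any set $A$ can be cut into countably many pieces whose sections have prescribed measures, Borel in $y$ and with sum $\lambda(A_y)$: use intervals of the lexicographic order. Hence there is a map $r$ with the same law as $p$ which is independent of $(p,q)$ in each fibre. Exchanging $\{p=i,r=j\}$ with $\{p=j,r=i\}$ for all $i\neq j$ gives a finitary involution $\sigma$ with $p\sigma=r$ a.e. Similarly $q\sigma'=r$ a.e., and we take $W=\sigma\sigma'$.

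\emph{Step 4: measure-preserving automorphisms fix $\xi$.} Let $\mathbb A$ be the group of a.e.\ classes of maps $\hY\to\hY$ that preserve $y$, preserve $\lambda$ in each fibre, and have an a.e.\ inverse of the same kind. By Step~2, $T\xi$ is well defined for $T\in\mathbb A$. We show that $T\xi=\xi$.

A \emph{condition} of length $k$ is an a.e.\ class of maps $p:\hY\to\{1,2,\dots\}^k$ whose coordinates, in each fibre, are independent and take the value $i$ with probability $2^{-i}$. Say that $p$ \emph{decodes} a set $A$ if $1_A$ is a.e.\ a Borel function of $(y,p)$.

Every condition $p$ has a one-step extension that decodes a given $A$. Indeed, write the conditional probability of $A$ given $(y,p)$ as $\sum_{i\in I}2^{-i}$, with $I$ Borel in $(y,p)$. Within each level set of $p$, cut $A$ into pieces of conditional probability $2^{-i}$ for $i\in I$, and its complement into such pieces for $i\notin I$. Let the new coordinate be $i$.

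By closing off countably many times, choose a countable tree $\mathcal T$ of conditions and a countable subgroup $\Lambda\subseteq\mathbb A$ containing $T$ such that:
\begin{enumerate}
\item[(a)] $\mathcal T$ is closed under precomposition by $\Lambda$;
\item[(b)] for each cylinder $D\subseteq C$, each $p\in\mathcal T$ has an extension in $\mathcal T$ that decodes $Y\times D$;
\item[(c)] any two conditions in $\mathcal T$ of equal length are related by some $W\in\Lambda$ with $W\xi=\xi$.
\end{enumerate}
Property (c) is available by Steps~1 and~3. The branches of $\mathcal T$ form a Polish space, on which $\Lambda$ acts by homeomorphisms. Choosing representatives of the conditions, we view a branch as a map $V:\hY\to\N^\N$, jointly Borel in the branch and the argument. So $\Phi(V)=(\pr_Y,V)\xi$ is a Borel function of $V$.

This function is invariant under the stabilizer of $\xi$ in $\Lambda$, which is topologically transitive by (c). Hence $\Phi$ is constant on a comeagre set \cite[8.46]{Kechris}. By (b), the branches that decode every $Y\times D$ also form a comeagre set. We can therefore choose $V$ such that $\Phi(VT)=\Phi(V)$ and $h\circ(\pr_Y,V)=\id$ a.e.\ for some map $h$. Applying $h$ to the first equation gives $T\xi=\xi$.

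\emph{Step 5: conclusion.} Let $f,g:\hY\to X$ have the same law $\kappa$. Choose a version of the conditional law of $c$ given $f\pi(y,c)=x$ which is Borel in $(y,x)$ \cite[Thm.~1.25]{RM}. We can take it to be non-atomic, because $\pi$ ignores the odd digits. Let $u_f(y,c)$ be the value at $c$ of its lexicographic distribution function, for $x=f\pi(y,c)$.

In each fibre, $\Psi_f=(\pr_Y,f\pi,u_f)$ sends $\lambda$ to $\kappa(y)\otimes\mathrm{Leb}$, and the quantile function gives a Borel inverse modulo null sets. The same holds for $g$. Thus $T=\Psi_f^{-1}\Psi_g$ lies in $\mathbb A$, and $f\pi T=g\pi$ a.e. By Steps~2 and~4, $g\pi\xi=f\pi T\xi=f\pi\xi$.
\end{proof}

\subsection{Invariant elements as natural transformations}

The next statement says that $RF$ is the right Kan extension of $F$ along $G$.

\begin{proposition}\label{prop:kan}
For every functor $E$ there is a bijection $\Nat(E,RF)\cong\Nat(EG,F)$, which sends $K$ to the family $H_X(e)=K_{GX}(e)[\id_{GX}]$.
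\end{proposition}
\begin{proof}
Let $j_Y:Y\to G\hY$ send $y$ to $\delta_y\otimes\lambda$. Given a natural $H$, put $K_Y=H_{\hY}\circ Ej_Y$, which is natural in $Y$. If $f:\hY\to X$ has law $\kappa$, then $Gf\circ j_Y=\kappa$, and so $fK_Y(e)=H_X(E\kappa(e))$. Thus $K_Y(e)$ is invariant, and taking $\kappa=\id_{GX}$ recovers $H$.

Conversely, let $K$ be natural and define $H$ as in the statement. Invariant elements satisfy $(h\xi)[\kappa]=\xi[\kappa h]$ and $f(\xi[\kappa])=\xi[Gf\circ\kappa]$. These rules show that $H$ is natural and that $H_X(E\kappa(e))=K_Y(e)[\kappa]$. Taking $\kappa=j_Y$ recovers $K$.
\end{proof}

\section{Element-free structures}\label{sec:structures}

We now make precise the idea of a shape with holes. The holes are indexed by $\N$, and each has a mark in $Y$ that tells us which distribution to fill it from. Let $F^+$ be the strong functor $F(-\sqcup\N)$.

\begin{definition}
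A \emph{pattern} over $Y$ is a pair $t=(\by,\theta)$, where $\by\in Y^\N$ and $\theta\in F(\hY\sqcup\N)$ has no atom in $\hY$. The atoms of $\theta$ in $\N$ are its \emph{holes}. The pattern is a \emph{template} if $\theta\in RF^+(Y)$.

Two patterns are \emph{equivalent}, written $(\by,\theta)\sim(\by',\theta')$, if some $\sigma:\N\to\N$ maps the holes of $\theta$ bijectively onto those of $\theta'$, with $\theta'=(\id\sqcup\sigma)\theta$ and $y'_{\sigma(n)}=y_n$ for each hole $n$.

An \emph{element-free $F$-structure} over $Y$ is an equivalence class of templates. The set of these, with the quotient $\sigma$-algebra, is $\nabla F(Y)$.
\end{definition}

The indices that are not holes form a $\theta$-null set, so $\sim$ is an equivalence relation. A pattern equivalent to a template is a template. An element of $RF^+(Y)$ never has an atom in $\hY$, since points are negligible. Thus the templates form the standard Borel space $Y^\N\times RF^+(Y)$.

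\begin{example}\label{ex:G}
A finite measure on $\hY\sqcup\N$ is invariant exactly when its restriction to $\hY$ has the form $\rho\otimes\lambda$. So an element of $\nabla G(Y)$ consists of a subprobability measure $\rho$ on $Y$ and a countable multiset of pairs $(b,y)\in(0,1]\times Y$, where the mass of $\rho$ and the weights $b$ sum to $1$. In particular $\nabla G(1)=\Delta$.
\end{example}

\subsection{Drawing elements}

For a sequence $\bz$ in $\hY$, write $\theta\langle\bz\rangle=[\id,\bz]\theta\in F\hY$ for the result of filling hole $n$ with $z_n$. For a pattern $t=(\by,\theta)$, define
\[
\base(t)=\text{the law of }\theta\langle(y_n,c_n)_n\rangle,\qquad c_0,c_1,\dots\text{ iid with law }\lambda .
\]
This is a Borel function of $t$, and it is constant on equivalence classes.

Let $t$ be a template and let $f:\hY\to X$ have law $\kappa$. Then $f\,\base(t)$ is the law of
\begin{equation}\label{eq:fill}
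[f,\bx]\,\theta,\qquad x_n\sim\kappa(y_n)\text{ independently}.
\end{equation}
This depends only on $\kappa$. Hence $\base(t)$ belongs to $R(GF)(Y)$, and \eqref{eq:fill} describes $\base(t)[\kappa]$.

\subsection{Forgetting elements}

Let $\xi\in F\hY$, and let $\bz=(z_n)_{n<|S(\xi)|}$ list its atoms without repetition. Let $\mathrm{sp}_\bz:\hY\to\hY\sqcup\N$ send $z_n$ to $n$ and fix the other points. The \emph{splitting} of $\xi$ along $\bz$ is $(\by,\mathrm{sp}_\bz\xi)$, where $y_n=\pr_Y(z_n)$ and a finite list is padded with a fixed point of $Y$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item The splitting $(\by,\theta)$ of $\xi$ along $\bz$ is a pattern. Its holes are the $n<|S(\xi)|$, and $\xi=\theta\langle\bz\rangle$.
\item Let $(\by,\theta)$ be a pattern, and let the points $z_n=(y_n,c_n)$ be distinct as $n$ ranges over its holes. Then these points are exactly the atoms of $\theta\langle\bz\rangle$. Every splitting of $\theta\langle\bz\rangle$ is obtained from $(\by,\theta)$ by the corresponding renumbering of the holes.
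\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\mathrm{sp}_\bz$ is injective with left inverse $[\id,\bz]$. Use Lemma~\ref{lem:null}(3).

(2) The points $z_n\in\hY$ and the indices that are not holes form a countable $\theta$-null set. Outside it, $[\id,\bz]$ is injective, so Lemma~\ref{lem:null}(3) identifies the atoms. Outside the same set, $[\id,\bz]$ followed by the splitting map agrees with $\id\sqcup\sigma$, where $\sigma$ is the renumbering.
\end{proof}

Let $\mc(\xi)$ be the splitting of $\xi$ along the Borel list of Lemma~\ref{lem:atoms}. It is a Borel function of $\xi$. For $F=G$ its equivalence class generalizes the multiplicity count of \cite{Jacobs,BP}. By Lemma~\ref{lem:split}(2),
\begin{equation}\label{eq:retract}
\mc(\xi)\sim t\quad\text{for $\base(t)$-almost every }\xi .
\end{equation}

\subsection{The space $\nabla F(Y)$ as a retract}

\begin{proposition}\label{prop:nabla}
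The map $\base$ is a Borel isomorphism from $\nabla F(Y)$ onto a Borel subset of $R(GF)(Y)$. These subsets form a subfunctor, so $\nabla F$ is a strong functor.
\end{proposition}
\begin{proof}
Injectivity follows from \eqref{eq:retract}. By the same equation, $P$ is in the image exactly when, for $P$-almost every $\xi$, the pattern $\mc(\xi)$ is a template and $\base(\mc(\xi))=P$. This is a Borel condition on $P$. A subset of the image whose preimage in the space of templates is Borel is both analytic and co-analytic, hence Borel. So the two $\sigma$-algebras agree.

Finally, $h:Y\to Y'$ acts on both components of a template, and $\base(ht)=h\,\base(t)$.
\end{proof}

It remains to show that every element of $R(GF)(Y)$ is a mixture of the measures $\base(t)$.

\section{Flipping Borel sets}\label{sec:flips}

Let $\B$ be the group of Borel subsets of $C$ under $+$, and let $\B_0$ be the countable subgroup of clopen sets. An action of $\B$ on a space $\Omega$ is \emph{strong} if $(t,\xi)\mapsto W_t\xi$ is Borel for every Borel set $W\subseteq T\times C$.

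\begin{theorem}\label{thm:flips}
Let $\B$ act strongly on $\Omega$, and let $P\in G\Omega$ be invariant and ergodic under $\B_0$. Then there is a countable set $S\subseteq C$ such that $P$-almost every $\xi$ is fixed by all Borel subsets of $C\setminus S$.
\end{theorem}

We keep these hypotheses for the whole section. Lemma~\ref{lem:closure} and the $\pi$-$\lambda$ theorem give the following principle.
\begin{equation}\label{eq:star}
\text{If $L\cap D$ fixes $\xi$ for every $D\in\B_0$, then every Borel subset of $L$ fixes $\xi$.}
\end{equation}
Applied to the induced strong action on $G\Omega$, it shows that $P$ is invariant under all of $\B$. We write $U_Af=f\circ A$ for the resulting operators on the real Hilbert space $L^2(P)$.

\subsection{The spectrum}

\begin{lemma}\label{lem:spectrum}
There is a projection-valued measure $\Pi$ on the finite subsets $Q\subseteq C$ such that $U_A=\int(-1)^{|Q\cap A|}\,\Pi(dQ)$ for every $A\in\B$.
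\end{lemma}
\begin{proof}
Given disjoint sets $A_k$, the map $c\mapsto U_{\bigcup\{A_k:\,c_k=1\}}$ is a measurable representation of the compact group $C$, and so it is strongly continuous. Thus $U_{A_k}\to1$, and $U$ takes countable disjoint unions to strong limits of products.

The spectral theorem for $\B_0$ gives a projection-valued measure $\Pi$ on the homomorphisms $\chi:\B_0\to\Z/2$, with $U_A=\int(-1)^{\chi(A)}\,d\Pi$ for clopen $A$. Let $\sigma$ be a convex combination, with positive coefficients, of the spectral measures of an orthonormal basis. It has the same null sets as $\Pi$, and
\begin{equation}\label{eq:exhaust}
\sigma\{\chi:\chi(A_k)=1\}\to0\quad\text{for disjoint clopen sets }A_k .
\end{equation}

Call a cylinder $D$ \emph{odd} if $\chi(D)=1$. The number of odd cylinders of length $n$ inside a clopen set $K$ is non-decreasing in $n$. Let $\mathcal U(K)$ be the set of $\chi$ for which it is unbounded. If $\chi\notin\mathcal U(C)$, the odd cylinders eventually follow finitely many branches, and $\chi(A)=|Q\cap A|\bmod 2$ for a finite set $Q$. We show that $\sigma(\mathcal U(C))=0$.

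Suppose that $\sigma(\mathcal U(K))>\delta>0$. Form a random set $A\subseteq K$ by including each cylinder of length $n$ in $K$ independently with probability $\eps<\frac12$. If $\chi$ has $k$ odd cylinders among these, then $\chi(A)=1$ with probability $(1-(1-2\eps)^k)/2$. So for large $n$ the mean of $\sigma\{\chi(A)=1\}$ exceeds $\delta/2$, and this variable is at least $\delta/4$ with probability at least $\delta/4$.

On the other hand, each $\chi\in\mathcal U(K)$ lies in $\mathcal U(D)$ for one of these cylinders $D$. So the mean of $\sigma(\mathcal U(K))-\sigma(\mathcal U(K\setminus A))$ is at most $\eps$. If $\eps$ is small enough, Markov's inequality shows that some $A$ satisfies both
\[
\sigma\{\chi(A)=1\}\geq\delta/4\quad\text{and}\quad\sigma(\mathcal U(K\setminus A))>\delta .
\]
Repeating this with $K\setminus A$ in place of $K$ contradicts \eqref{eq:exhaust}.

The formula now holds for clopen $A$. Both sides respect complements and countable disjoint unions, so it holds for all $A\in\B$.
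\end{proof}

Define a finite measure on $C$ by
\[
\nu(A)=\int\frac{|Q\cap A|}{1+|Q|}\,\sigma(dQ).
\]
If $\nu(A)=0$, then $A$ fixes almost every point. Moreover $x$ is an atom of $\nu$ exactly when $U_{\{x\}}\neq1$.

\subsection{Mixing by rare flips}

In this subsection we assume that $\nu$ is non-atomic.

Fix $n$, and let $D_1,\dots,D_m$ be the cylinders of length $n$. They generate a finite subgroup $K_n\cong(\Z/2)^m$ of $\B_0$. Put
\[
e_i=\tfrac12(1+U_{D_i}),\qquad \av_i=e_{i+1}\cdots e_m,\qquad \partial_i=\av_i-\av_{i-1}=(1-e_i)\av_i .
\]
Thus $\av_m$ is the identity and $\av_0$ is the average over $K_n$. The $\partial_i$ are mutually orthogonal projections. By ergodicity and the reverse martingale theorem, $\av_0h\to\int h\,dP$ in $L^1$ as $n\to\infty$, for every $h\in L^1$.

\begin{lemma}\label{lem:increments}
For $f\in L^2(P)$, we have $\max_i|\partial_if|\to0$ in probability as $n\to\infty$.
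\end{lemma}
\begin{proof}
Since $\|\max_i|\partial_if|\|_2\leq\|f\|_2$, we may assume that $f=\Pi\{|Q|\leq d\}f$ for some $d$. Note that $1-e_i=\Pi\{|Q\cap D_i|\text{ is odd}\}$. So any product of $d+1$ distinct operators $1-e_i$ annihilates $f$. This means that, for almost every $\xi$, the function $a\mapsto f(a\xi)$ on the cube $K_n$ has Fourier degree at most $d$. The same holds for $\partial_if$.

Bonami's lemma \cite[\S9.1]{ODonnell} states that a function $g$ of degree at most $d$ on a discrete cube satisfies $\|g\|_4^4\leq9^d\|g\|_2^4$. Put $v_i=\av_0[(\partial_if)^2]$. Applying the lemma on each orbit, and using $\sum_iv_i\leq\av_0[f^2]$, we get
\[
\av_0\big[\max_i(\partial_if)^4\big]\leq9^d\sum_iv_i^2\leq9^d\,\big(\max_iv_i\big)\,\av_0[f^2].
\]
It therefore suffices to show that $\max_iv_i\to0$ in probability.

Fix $l\leq n$. For a cylinder $B$ of length $l$, put $f_B=\Pi\{Q\cap B\neq\emptyset\}f$. If $D_i\subseteq B$, then $\partial_if=\partial_if_B$, and so $v_i\leq\av_0[f_B^2]$. The right side tends to $\|f_B\|_2^2$ in $L^1$. Finally,
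\[
\|f_B\|_2^2\leq\int|Q\cap B|\,\langle\Pi(dQ)f,f\rangle .
\]
As a function of $B$, this bound is a finite non-atomic measure. So $\max_B\|f_B\|_2^2\to0$ as $l\to\infty$.
\end{proof}

The next lemma moves given distributions close to $P$, by flipping only inside a small random set which is chosen without looking at the point. Distances are in total variation.

\begin{lemma}\label{lem:mixing}
Let $\rho_1,\dots,\rho_r\ll P$ be distributions, and let $0<\eps<1$. There are $n$ and a Borel map $a:\Omega\times[0,1]^m\to K_n$ such that:
\begin{enumerate}
\item $a(\xi,u)$ is contained in $B(u)=\bigcup\{D_i:u_i<\eps\}$;
\item for each $j$, if $\xi\sim\rho_j$ and $u$ is uniform and independent of $\xi$, then the law of $a(\xi,u)\xi$ is within $\eps$ of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite partition of $\Omega$ into sets $V$ of positive measure, such that each $\rho_j$ is within $\eps/2$ of a mixture of the measures $P(\cdot\mid V)$. We define $a$ separately on each $V$. It suffices to achieve error $\eps/2$ for $P(\cdot\mid V)$, for all large $n$.

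Let $\eta=\eps/4$ and $f=\eta+(1-\eta)1_V/P(V)$, so that $fP$ is within $\eta$ of $P(\cdot\mid V)$. Put $f_i=\av_if\geq\eta$ and $p_i=(f_i-f_{i-1})^+/f_i$.

Take a point with density $f_i$ and flip $D_i$ with probability $p_i$. Since $f_i\circ D_i-f_{i-1}=f_{i-1}-f_i$, the result has density
\[
f_i-(f_i-f_{i-1})^++(f_{i-1}-f_i)^+=f_{i-1}.
\]
Do this for $i=m,\dots,1$ in turn. The function $p_i$ is unchanged by flips of the $D_k$ with $k>i$. Hence, if $\xi\sim fP$, flipping $\bigcup\{D_i:u_i<p_i(\xi)\}$ gives a point with density $\av_0f$, and this density tends to $1$ in $L^1$.

Now set $a(\xi,u)=\bigcup\{D_i:u_i<\min(p_i(\xi),\eps)\}$. The truncation matters only if $\max_i|\partial_if(\xi)|>\eps\eta$. The probability of this event under $fP$ tends to $0$ by Lemma~\ref{lem:increments}. So the total error is at most $\eta+o(1)$.
\end{proof}

\begin{lemma}\label{lem:orbit}
The measure $P$ is carried by a single $\B$-orbit.
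\end{lemma}
\begin{proof}
Let $V_1=\Omega,V_2,\dots$ be the sets of positive measure in a countable generating algebra. Take $\xi_0\sim P$ and independent uniform arrays $u^1,u^2,\dots$. We define $\xi_k=a_k\xi_{k-1}$ recursively. Here $a_k=a_k(\xi_{k-1},u^k)$ is given by Lemma~\ref{lem:mixing}, with $\eps=2^{-k}$, for the conditional laws of $\xi_{k-1}$ given $\xi_0\in V_j$, $j\leq k$. These laws are absolutely continuous, because $\xi_{k-1}$ lies in the orbit of $\xi_0$ under a fixed finite group.

Let $B_k=B(u^k)$ and $L=\limsup_kB_k$. The mean of $\nu(B_k)$ is at most $2^{-k}$, so $\nu(L)=0$ almost surely. The set $L$ is independent of $\xi_0$. By Fubini's theorem and \eqref{eq:star}, almost surely every Borel subset of $L$ fixes $\xi_0$.

Let $A_k$ be the set of points outside $L$ that lie in an odd number of the sets $a_{k+1},a_{k+2},\dots$. Put $\xi_\infty=A_0\xi_0$. Since $A_0+A_k+a_1+\dots+a_k\subseteq L$, we have
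\[
\xi_\infty=A_k\xi_k\quad\text{almost surely, for every }k .
\]
The right side is a Borel function of $\xi_k$ and $(u^i)_{i>k}$, and these arrays are independent of $(\xi_0,\xi_k)$. So for $j\leq k$, the conditional law of $\xi_\infty$ given $\xi_0\in V_j$ is within $2^{1-k}$ of its unconditional law. Letting $k\to\infty$, we find that $\xi_\infty$ is independent of $\xi_0$.

These two independent points always lie in the same orbit. Their joint law is therefore a product measure carried by an analytic set of pairs in the same orbit. By Fubini's theorem, one orbit has full $P$-measure.
\end{proof}

\subsection{Ergodic measures}

\begin{proof}[Proof of Theorem~\ref{thm:flips}]
Suppose first that $\nu$ is non-atomic. Then $\Pi$ has no atom other than $\emptyset$, so every eigenfunction of $\B_0$ is constant. Hence $P\otimes P$ is ergodic for the diagonal action. Each singleton acts trivially almost everywhere on $\Omega^2$, so Lemma~\ref{lem:orbit} applies to $P\otimes P$ as well as to $P$.

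It follows that $P\otimes P$ is carried by the orbit of a pair $(\xi,A\xi)$. As $\B$ is abelian, this orbit lies in the graph of $A$. A product $P\otimes P$ is carried by a graph only if $P$ is a Dirac measure. So $P$ is a Dirac measure in this case.

In general, let $S$ be the set of atoms of $\nu$. Let $\bar\xi\in G\Omega$ be the image of Haar measure on the compact group $2^S\subseteq\B$ under $A\mapsto A\xi$. The map $\xi\mapsto\bar\xi$ is Borel and equivariant, so the law of $\bar\xi$ is invariant and ergodic. Each singleton fixes $\bar\xi$ almost surely. By the first case, $\bar\xi$ is almost surely constant.

Thus $P=\int\bar\xi\,dP$ is the Haar measure on a single $2^S$-orbit. Then $L^2(P)$ is a direct sum of one-dimensional eigenspaces of $2^S$, each preserved by $\B$. So $\Pi$ is purely atomic. Every atom $Q$ of $\Pi$ consists of atoms of $\nu$, and therefore $\nu(C\setminus S)=0$. Apply \eqref{eq:star} with $L=C\setminus S$.
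\end{proof}

\section{The representation of natural kernels}\label{sec:main}

\subsection{Invariant distributions are mixtures}

\begin{proposition}\label{prop:mixture}
Every $P\in R(GF)(Y)$ equals $\int\base(t)\,\omega(dt)$ for some distribution $\omega$ on templates.
\end{proposition}
\begin{proof}
The measure $P$ is fixed by $\Gamma$ and $\pi$. Let $\xi\sim P$.

\emph{Step 1: almost surely, the splittings of $\xi$ are fixed by $\Gamma$.} All splittings are equivalent, so it suffices to consider $(\by,\theta)=\mc(\xi)$. Fix $d\in C_0\setminus\{0\}$. The quotient of $\hY$ by translation by $d$ is homeomorphic to $C$. So the swaps $\tau_{d,A}$ define a strong action of $\B$ on $F\hY$, under which $P$ is $\B_0$-invariant.

We must show that the Borel event ``$\tau_{d,A}\sqcup\id$ fixes $\theta$ for every clopen $A$'' has probability $1$. By ergodic decomposition \cite{Varadarajan}, we may assume for this purpose that $P$ is ergodic under $\B_0$. By Theorem~\ref{thm:flips}, almost every $\xi$ is then fixed by every $\tau_{d,A'}$ with $A'$ disjoint from some countable set $S$.

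Given $A$, form $A'$ by removing $S\cup S(\xi)$ and its translate by $d$. Then $\tau_{d,A'}$ fixes $\xi$ and commutes with the splitting map, so $\tau_{d,A'}\sqcup\id$ fixes $\theta$. It differs from $\tau_{d,A}\sqcup\id$ on a countable subset of $\hY$, which is $\theta$-null. This proves the claim.

\emph{Step 2: weights for the atoms.} For a pattern $t=(\by,\theta)$, let $\xi'=\theta\langle(y_n,c_n)_n\rangle$ with the $c_n$ iid uniform. For a hole $n$, define
\[
w_n(t)=\sum_{k\geq0}2^{-k}\,\Pr\big[\,k<|S(\xi')|\text{ and }s_k(\xi')=(y_n,c_n)\,\big].
\]
By Lemma~\ref{lem:split}(2), each $w_n(t)$ is positive and $\sum_nw_n(t)\leq2$. Renumbering the holes permutes these numbers accordingly. So each atom of $\xi$ receives a positive weight which does not depend on the chosen splitting, and the weights are summable.

List the atoms of $\xi$ by decreasing weight. Order each finite group of ties uniformly at random, independently of the others. Call the resulting list $\bz$, and let $t=(\by,\theta)$ be the splitting along it.

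\emph{Step 3: given $t$, the holes are filled independently.} Let $\gamma\in\Gamma$. By Step~1, $\gamma\xi=\theta\langle\gamma\bz\rangle$. By Lemma~\ref{lem:split}(2), the splitting of $\gamma\xi$ along $\gamma\bz$ is again $t$. In particular $\gamma$ preserves the weights, so $(\gamma\xi,\gamma\bz)$ has the same law as $(\xi,\bz)$. Hence $(t,\gamma\bz)$ has the same law as $(t,\bz)$. As $\Gamma$ is countable, the conditional law of $\bz$ given $t$ is almost surely $\Gamma$-invariant.

Condition on $t$, write $z_n=(y_n,c_n)$, and fix a finite $r\leq|S(\xi)|$. Consider the event that the pairs $(y_n,c_n|_l)$, $n<r$, are distinct, where $c|_l$ is the prefix of length $l$. Its probability tends to $1$ as $l\to\infty$, both under our conditional law and under the iid uniform law.

The group $\Gamma$ contains every permutation of the prefixes of length $l$ over every clopen subset of $Y$. So it is transitive on the tuples of prefixes allowed by the event, and both laws are uniform on these tuples. Letting $l\to\infty$, the two laws agree. Since $\xi=\theta\langle\bz\rangle$, we obtain $P=\mathbb E[\base(\by,\theta)]$.

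\emph{Step 4: from patterns to templates.} We have $\pi\,\base(\by,\theta)=\base(\by,(\pi\sqcup\id)\theta)$, because $\pi$ preserves $\lambda$. The pair on the right is a template, by Step~1 and Proposition~\ref{prop:test} for $F^+$. Since $P=\pi P$, the proof is complete.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $F$ be a strong functor.
\begin{enumerate}
\item There is a natural isomorphism $G\nabla F\cong R(GF)$. It sends $\omega$ to $\int\base(t)\,\omega(dt)$, and its inverse sends $P$ to the law of the class of $\mc(\xi)$, where $\xi\sim P$.
\item For every functor $E$, composition with the kernel $t\mapsto\base(t)[\id_{GX}]$ from $\nabla F(GX)$ to $FX$ is a bijection $\Nat(E,G\nabla F)\cong\Nat(EG,GF)$.
\item For every $m\geq1$, we have $\Nat(G^m,GF)\cong G\big((\nabla^mF)(1)\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Mixtures of invariant distributions are invariant, so the first map is well defined. It is Borel and natural by Proposition~\ref{prop:nabla}. It is surjective by Proposition~\ref{prop:mixture}, and the second map is a left inverse by \eqref{eq:retract}.

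(2) Apply Proposition~\ref{prop:kan} to the strong functor $GF$, and use (1).

(3) Since $\nabla F$ is again strong, we can apply (2) $m$ times to obtain $\Nat(\mathrm{Id},G\nabla^mF)$. For a strong functor $F'$, the Yoneda lemma gives $\Nat(\mathrm{Id},F')\cong F'(1)$; strength ensures that the components are Borel.
\end{proof}

Part (2) says that $\nabla$ is right adjoint to precomposition with $G$, in the category of strong functors and natural kernels. For $m=1$ the theorem also gives a normal form for natural programs.

\begin{corollary}
Let $H\in\Nat(G,GF)$. There are Borel maps $\Phi_X:C\times GX\times X^\N\to FX$, natural in $X$, such that $H_X(\mu)$ is the law of $\Phi_X(u,\mu,\bx)$ for independent $u\sim\lambda$ and $x_0,x_1,\ldots\sim\mu$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:mixture} to $H_C(\lambda)$, with $Y=1$, and write the random template as a function $\theta(u)$. Let $f:GX\times C\to X$ have law $\id_{GX}$, and put $\Phi_X(u,\mu,\bx)=[f(\mu,-),\bx]\,\theta(u)$. This is Borel by strength, and natural because $\theta(u)$ is invariant.
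\end{proof}

\section{Iterated distributions, measures and partitions}\label{sec:applications}

\subsection{Iterates of the Giry functor}

\begin{corollary}
For all $m\geq1$ and $n\geq0$, we have $\Nat(G^m,G^{n+1})\cong G\big((\nabla^m(G^n))(1)\big)$.
\end{corollary}

These spaces can be described recursively. Since $(GF)^+=G(F^+)$, Theorem~\ref{thm:main} identifies the templates for $GF$ over $Y$ with $Y^\N\times G\big(\nabla(F^+)(Y)\big)$. We spell out the first cases.

An invariant point of $\hY\sqcup\N$ must lie in $\N$, so $\nabla\mathrm{Id}=\mathrm{Id}$. Thus iterated multiplication is the only natural transformation $G^m\to G$. The case $m=n=1$ is \eqref{eq:BP}, by Example~\ref{ex:G}.

\begin{example}[Hierarchical models: $G\to GGG$]
As in Example~\ref{ex:G}, an element of $\nabla(G^+)(1)$ is a triple $(w,\mathbf a,\varphi)$ of total mass $1$. Here $w\geq0$, $\mathbf a$ is a sequence of non-negative weights, and $\varphi$ is a multiset of positive weights. So an element of $\nabla(GG)(1)$ is a distribution $\theta$ on such triples, up to renumbering of the indices $n$ for which $a_n$ is not almost surely zero.

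Every natural transformation $G\to GGG$ therefore has the following form. It chooses $\theta$ at random, draws \emph{shared} atoms $x_n\sim\mu$, and returns the law of
\[
w\mu+\sum_na_n\delta_{x_n}+\sum_{b\in\varphi}b\,\delta_{x'_b},
\]
where $(w,\mathbf a,\varphi)\sim\theta$ and the \emph{private} atoms $x'_b\sim\mu$ are fresh. The law of the class of $\theta$ is unique.
\end{example}

\begin{example}[Nested inputs: $GG\to GG$]
Consider an invariant element of $\nabla G(C\sqcup\N)$. Its measure part is a multiple of $\lambda$ on $C$. Its multiset has no marks in $C$, since a non-empty countable subset of $C$ is not translation-invariant. So an element of $(\nabla\nabla G)(1)$ consists of a weight $w$ and a countable multiset of non-zero pairs $(a_i,\varphi_i)$, with total mass $1$. Here $a_i\geq0$ and $\varphi_i$ is a multiset of positive weights.

Every natural transformation $GG\to GG$ chooses these data at random, with a unique law, and sends $\Theta\in GGX$ to the law of
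\[
w\int\mu\,\Theta(d\mu)+\sum_i\Big(a_i\mu_i+\sum_{b\in\varphi_i}b\,\delta_{x_{i,b}}\Big).
\]
Here the $\mu_i\sim\Theta$ are independent, and given these, the $x_{i,b}\sim\mu_i$ are independent.
\end{example}

\subsection{Unnormalized measures}

Let $M_{>0}\cong(0,\infty)\times G$ be the functor of non-zero finite measures.

\begin{corollary}
Natural kernels from $M_{>0}$ to a strong functor $F$ correspond bijectively to kernels from $(0,\infty)$ to $\nabla F(1)$. A natural family of distributions on $FX$ indexed by the s-finite measures $\mu$ of infinite mass on $X$ does not depend on $\mu$.
\end{corollary}
\begin{proof}
For the first claim, take $EY=(0,\infty)\times Y$ in Theorem~\ref{thm:main} and apply the Yoneda lemma.

For the second, an s-finite measure of infinite mass is a countably infinite sum of distributions. So it is the image of $\lambda\otimes\text{counting}$ under some $f:C\times\N\to X$. The value $P$ of the family at $\lambda\otimes\text{counting}$ is fixed by all transpositions of $\N$. By Lemma~\ref{lem:atoms}(2) for $GF$, the whole space $C\times\N$ is $P$-null. So $fP$ does not depend on $f$.
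\end{proof}

For $F=M$, the natural random measures with finite non-zero base measure $\mu$ are thus exactly
\[
w\,\frac{\mu}{\mu(X)}+\sum_{b\in\varphi}b\,\delta_{x_b},\qquad x_b\sim\frac{\mu}{\mu(X)}\text{ independently}.
\]
Here $w\geq0$ and $\varphi$ is a summable multiset of positive reals. Their joint law is an arbitrary Borel function of $\mu(X)$, and it is uniquely determined.

\subsection{Kingman's theorem}

We use de Finetti's theorem in the form due to Jacobs and Staton \cite{JS}, as stated in \cite[\S7]{BP}. In the category of kernels, the multinomial kernels exhibit $GX$ as the limit of the spaces $\M[K](X)$, along the kernels that delete a uniformly chosen element. All these kernels are natural, so they induce kernels between spaces of element-free structures.

\begin{corollary}
For every strong $F$ and non-empty $Y$, the space $\nabla(GF)(Y)$ is the limit of the spaces $\nabla(\M[K]F)(Y)$ in the category of kernels.
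\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(1), a cone with vertex $T$ is a compatible family of kernels from $T$ to $\M[K](F\hY)$ with invariant values. By de Finetti's theorem it comes from a unique kernel $P$ from $T$ to $GF\hY$. If $f,g$ have the same law, then $fP$ and $gP$ have the same multinomial images, and so they are equal. Thus $P$ has invariant values, and it corresponds to a unique kernel from $T$ to $\nabla(GF)(Y)$.
\end{proof}

For $F=\mathrm{Id}$ and $Y=1$, this says that $\Delta$ is the limit of the sets of integer partitions. That is the categorical form of Kingman's theorem \cite{Kingman} proved in \cite[\S7]{BP}.

\section{Conclusions}

\paragraph{Summary}
Every strong functor has an element-free counterpart, which represents the natural kernels into it from $G$. The construction can be iterated. It contains both representation theorems of \cite{BP} as special cases.

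\paragraph{Related work}
The closest work is that of Blanchi and Paquet \cite{BP}, which builds on Jacobs \cite{Jacobs}. We take from them the two operations $\mc$ and $\base$, the retraction between them, and the idea of evaluating a natural transformation at the uniform distribution.

Naturality of the Dirichlet process is due to Danos and Garnier \cite{DG}. Dahlqvist, Danos and Garnier \cite{Machine,DDG} construct continuous natural transformations between functors on Polish spaces, and prove that certain types contain at most one. Bloch and Fritz \cite{BF} characterize product measures by naturality, and mention ongoing work of Han, Wang and Fritz on $\Nat(G,GG)$.

For particular output types there are classical counterparts. The formula for finite measures in \S\ref{sec:applications} is that of Kallenberg's exchangeable random measures \cite{Symmetries}. Finite families of distributions with shared atoms are studied in \cite{DQ,FLPR}. We know of no earlier representation theorem for arbitrary strong functors, or for all iterates of $G$.

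Glasner, Tsirelson and Weiss \cite{GTW} showed that probability-preserving Borel actions of L\'evy groups are trivial almost everywhere. For the group $L^0(\lambda,\Z/2)$, this is the case of Theorem~\ref{thm:flips} in which every $\lambda$-null set acts as the identity. Avraham-Re'em and Peterzil \cite{AP} extend their theorem to quasi-invariant measures for many such groups, using Wasserstein estimates. Lemma~\ref{lem:spectrum} is an analogue of Solecki's spectral theorem for $L^0(\lambda,\mathbb T)$ \cite{Solecki}, and Lemma~\ref{lem:mixing} uses a coordinate-by-coordinate coupling in the style of Marton \cite{Marton}. In \S\ref{sec:invariant}, the matching is Dye's exhaustion argument and the Baire category step adapts Pettis's argument. Lemma~\ref{lem:atoms} adapts the classical proof that countable sets of reals admit no Borel complete invariant.

\paragraph{Perspectives}
We have not removed the assumption of strength. We know of no functor on standard Borel spaces that fails it, and by Proposition~\ref{prop:mild} such a functor would involve non-measurable maps. The question may depend on set theory: under the continuum hypothesis, T\"ornquist \cite{Tornquist} realizes every measure-preserving near-action pointwise by Borel automorphisms.

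Some restriction on the input type is necessary. Let $EX$ be the space of maps $C\to X$ modulo $\lambda$-null sets. Evaluating at the identity of $C$ identifies $\Nat(E,G)$ with the distributions absolutely continuous with respect to $\lambda$. This convex set has no extreme points, so it is not affinely isomorphic to any $GT$. It would be interesting to characterize the input types for which a representation exists.

Finally, point processes with infinite s-finite intensity take values in spaces of countable multisets that are not standard Borel. Their classification lies outside the setting of this paper.

\end{document}
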